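\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\mom}{\mathbf{m}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
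\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cov}{cov}

\title{A single-limit construction of a weak solution to a fluid-structure interaction problem with heat exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of M\'acha, Muha, Ne\v{c}asov\'a, Roy and Trifunovi\'c for a Navier-Stokes-Fourier fluid that is enclosed by a thermoelastic shell and exchanges heat with it. Approximate solutions are obtained by time stepping, with two convex minimizations in each step. The velocity is confined to a ball of $C^{1,1/2}$ that grows rapidly in time. Because of this growth, the constraint is negligible for the test functions of the Lions-Feireisl compactness argument, and one passage to the limit suffices. No artificial pressure, density diffusion, Galerkin system, fixed point theorem or extended problem is used.
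\end{abstract}

\section{Introduction}

\subsection{Motivation and literature review}
The theory of weak solutions for compressible viscous fluids is due to Lions \cite{Lions} and to Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}; for heat-conducting fluids see \cite{FN}. It consists of a compactness argument and of a construction of approximate solutions to which this argument applies. The usual construction introduces a Galerkin system, a diffusive continuity equation and an artificial pressure, and removes them one at a time. Density diffusion is avoided in \cite{CMZ}, for barotropic flow on a torus, by a scheme with five parameters.

For a fluid bounded by an elastic plate or shell, weak solutions were obtained in \cite{CDEG,MC,LR} in the incompressible case, in \cite{BS18,TW} in the barotropic case, and in \cite{BS21} for a heat-conducting fluid with an insulating shell. The problem with heat exchange was solved in \cite{MMNRT}. That proof extends the fluid to a larger domain, decouples it from the shell and penalizes the coupling conditions. Six parameters are removed in three successive limits. The fluid sub-problem is itself solved by adapting the multi-level construction of \cite{FN,KMNW}. The same scheme was later applied to magnetohydrodynamics in \cite{BHN}. We are not aware of another proof of the theorem of \cite{MMNRT}, and our purpose is to give a simpler one.

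\subsection{Problem description}

\subsubsection{The problem geometry}
Let $\Gamma=\R^2/\mathbb Z^2$. The boundary of the bounded reference domain $\Omega\subset\R^3$ is the image of an embedding $\Phi_0\in C^3(\Gamma;\R^3)$, with outer unit normal $\bn$. Fix $z_-<0<z_+$ such that
\[
\Lambda(y,z)=\Phi_0(y)+z\bn(y)
\]
is a $C^2$ diffeomorphism of $\Gamma\times(z_-,z_+)$ onto a tubular neighbourhood of $\partial\Omega$. Its inverse is denoted by $(\pi,d)$. For a continuous $w:\Gamma\to(z_-,z_+)$ put $\Phi_w(y)=\Lambda(y,w(y))$, and let $\Omega^w$ be the domain enclosed by $\Phi_w(\Gamma)$. All these domains lie in a fixed ball $B$. When $w$ depends on time, we write
\[
Q^w_T=\{(t,x):0\le t<T,\ x\in\Omega^{w(t)}\},\qquad \Gamma_T=(0,T)\times\Gamma .
\]

\subsubsection{The shell and the fluid}
The displacement $w$ and the temperature $\theta$ of the shell satisfy, with $\alpha_1,\alpha_2\ge0$,
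\[
\partial_t^2w+\Delta^2w+\Delta\theta-\alpha_1\Delta\partial_tw-\alpha_2\Delta\partial_t^2w=F,
\qquad \partial_t\theta-\Delta\theta-\Delta\partial_tw=q\qquad\text{on }\Gamma_T .
\]
The density $\rho$, velocity $\bu$ and temperature $\vt$ of the fluid satisfy in $Q^w_T$
\[
\partial_t\rho+\dv(\rho\bu)=0,\qquad
\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)=\dv\bT,\qquad
\partial_tS+\dv\Big(S\bu+\frac{\bq}{\vt}\Big)=\sigma .
\]
The pressure $p$, the internal energy $E=\rho e$ and the entropy $S=\rho s$ are functions of $(\rho,\vt)$, and
\begin{gather*}
\bT=\bS-p\bI,\qquad \bS=\mu(\vt)\big(\nabla\bu+\nabla\bu^\top-\tfrac23\dv\bu\,\bI\big)+\zeta(\vt)\dv\bu\,\bI,\\
\bq=-\kappa(\vt)\nabla\vt,\qquad \sigma=\frac{\bS:\nabla\bu}{\vt}+\frac{\kappa(\vt)|\nabla\vt|^2}{\vt^2}.
\end{gather*}

\subsubsection{The coupling conditions}
Let $\mathbf N^w=\pm\partial_1\Phi_w\times\partial_2\Phi_w$ point out of the fluid. On $\Gamma_T$ we require
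\[
\bu\circ\Phi_w=\partial_tw\,\bn,\qquad \vt\circ\Phi_w=\theta,\qquad
F=-(\bT\circ\Phi_w)\mathbf N^w\cdot\bn,\qquad q=\Big(\frac{\bq}{\vt}\circ\Phi_w\Big)\cdot\mathbf N^w .
\]

\subsubsection{The initial conditions}
Put $\langle v,\psi\rangle_*=\int_\Gamma(v\psi+\alpha_2\nabla v\cdot\nabla\psi)$ and $\|v\|_*^2=\langle v,v\rangle_*$. The total energy is
\[
\cE=\int_{\Omega^w}\Big(\frac12\rho|\bu|^2+E\Big)+\frac12\|\partial_tw\|_*^2+\frac12\int_\Gamma\big(|\Delta w|^2+\theta^2\big).
\]
The initial values $\rho_0,\mom_0,\vt_0,w_0,v_0,\theta_0$ of $\rho,\rho\bu,\vt,w,\partial_tw,\theta$ have finite energy $\cE_0$ and satisfy
\begin{equation}\label{data}
\begin{gathered}
w_0\in H^2(\Gamma),\quad z_-<w_0<z_+,\quad \theta_0\ge0,\quad 0\le\rho_0\in L^{5/3}(\Omega^{w_0}),\quad\rho_0\not\equiv0,\\
\mom_0=0\text{ on }\{\rho_0=0\},\quad \vt_0>0\text{ a.e.},\quad S_0:=S(\rho_0,\vt_0)\in L^1(\Omega^{w_0}).
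\end{gathered}
\end{equation}

\subsection{Main result and significance}
The letters $c,C$ denote positive constants. The coefficients $\mu,\zeta,\kappa$ are continuous, and
\begin{equation}\label{coef}
c(1+\vt)\le\mu,\zeta\le C(1+\vt),\qquad c(1+\vt^3)\le\kappa\le C(1+\vt^3).
\end{equation}
The functions $p,e,s\in C^1((0,\infty)^2)$ obey Gibbs' relation $\vt\,Ds=De+p\,D(1/\rho)$. For some $a>0$,
\begin{gather}
p=p_M+\tfrac a3\vt^4,\qquad E=\rho e_M+a\vt^4,\qquad S=\rho s_M+\tfrac43a\vt^3,\\
\partial_\rho p_M>0,\qquad0<\partial_\vt e_M\le C,\qquad\lim_{\vt\to0}e_M(\rho,\vt)>0.\label{stab}
\end{gather}
Finally, put $Z=\rho\vt^{-3/2}$. There are $0<\underline Z<\ov Z$ and $P\in C^1[0,\infty)$ with $P(0)=0$ such that
\begin{equation}\label{degen}
p_M=\vt^{5/2}P(Z)\ \text{ if }Z\le\underline Z\text{ or }Z>\ov Z,\qquad p_M=\tfrac23\rho e_M\ \text{ if }Z>\ov Z .
\end{equation}

\begin{thm}\label{main}
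Assume \eqref{data}--\eqref{degen} and $\alpha_1+\alpha_2>0$. There are $T^*\in(0,\infty]$ and functions $(\vt,\rho,\bu,w,\theta)$, defined for $t<T^*$, which form a weak solution on $(0,T)$ in the sense of Definition \ref{weak} for every $T<T^*$. If $T^*<\infty$, the domain degenerates: as $t\to T^*$, $w(t)$ converges uniformly to a function that attains $z_-$ or $z_+$.
\end{thm}

This is \cite[Theorem 1.1]{MMNRT}, with the maximal solution understood as in Section 5.3 there. Some hypotheses of \cite{MMNRT}, such as the bounds on $\mu'$ and $\rho\partial_\rho e_M$, are not needed. We also obtain $\nabla\bu\in L^2$.

The simplification has three sources.
\begin{enumerate}
\item The compactness argument tests the momentum equation with $\nabla\Delta^{-1}b(\rho)$. This function is no smoother than the velocities that produced $\rho$, so a fixed regularization of the velocity need not be negligible against it. However, $\rho(t)$ depends only on \emph{earlier} velocities. We impose a constraint that is relaxed so quickly that this test function is always very small compared with the current constraint (Lemma \ref{key}). This is the main new idea, and it is the reason one limit suffices.
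\item The fluid and the shell are moved by the same map. Hence the continuity equation and the coupling of velocities hold exactly, and nothing is solved outside the physical domain.
\item The temperatures are truncated in each step. This decreases energy minus entropy, so the a priori estimate is preserved, and each step stays in a compact set of thermodynamic states.
\end{enumerate}

Several ingredients come from earlier work. Minimization followed by transport is used in \cite{CSW} for gas dynamics and in \cite{BeKS,BrKS} for fluid-structure interaction. The closest scheme is that of Mitra and Schwarzacher \cite{MS}, who alternate mechanical and thermal minimizations for incompressible fluids, with three levels of approximation. A pointwise bound on $\dv\bu$ is used to control the density in \cite{FLM}. We use the logarithmic bound for singular integrals in the spirit of \cite{BKM}. Section \ref{step3} is the compactness method of \cite{Lions,FNP,FN}, with the boundary estimate for the pressure from \cite{Kuk,BS18,MMNRT}. The lower bound on the temperature adapts an argument from \cite[Chapter 2]{FN}. We prove all these steps. Apart from textbook facts, we quote only the three classical results in Section \ref{tools}.

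\subsection{Outline of the proof and organization of the paper}
Weak solutions are defined in Section \ref{secweak}. The proof has three steps.
\begin{itemize}
\item[Step 1] \textbf{The approximate problem} (Section \ref{step1}). We define the scheme and derive uniform bounds.
\item[Step 2] \textbf{The approximate equations} (Section \ref{step2}). We identify the test functions for which the constraint is negligible.
\item[Step 3] \textbf{The limit} (Section \ref{step3}). We prove that the pressure, the temperature and the density converge.
\end{itemize}
Two appendices contain elementary facts about the geometry and the constitutive relations.

\section{Weak solution}\label{secweak}
We write $L^qX$ for $L^q(0,T;X)$ and $D_t=\partial_t+\bu\cdot\nabla$. The H\"older seminorm of order $1/2$ in $x$ is $[\,\cdot\,]$. The Lagrangian trace $\gamma_w$, which extends $f\mapsto f\circ\Phi_w$, is recalled in Lemma \ref{geo}. For a function $b$ of the density we put $g_b(r)=b(r)-rb'(r)$.

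\subsection{The definition}
In the definition, $\psi\in C_c^\infty([0,T)\times\Gamma)$. The functions $\varphi,\bphi$ are continuous on $\ov{Q^w_T}$, have bounded first derivatives, and vanish near $t=T$.

\begin{mydef}\label{weak}
The functions $(\vt,\rho,\bu,w,\theta)$ are a weak solution on $(0,T)$ if the following hold.
\begin{enumerate}
\item On the moving domain, $0\le\rho\in L^\infty L^{5/3}$, $0<\vt\in L^\infty L^4$, $\rho|\bu|^2\in L^\infty L^1$, $\bu,\vt,\log\vt\in L^2H^1$, and $S,S\bu,\bq/\vt\in L^1$. Moreover, $\rho\in L^r_{loc}(Q_T^w)$ for some $r>5/3$.

On $\Gamma$, $w\in L^\infty H^2\cap W^{1,\infty}L^2$, $\alpha_1\partial_tw\in L^2H^1$, $\alpha_2\partial_tw\in L^\infty H^1$, $0<\theta\in L^\infty L^2\cap L^2H^1$, and $\log\theta\in L^2H^\beta$ for all $\beta<1/2$.
\item $\gamma_w\bu=\partial_tw\,\bn$ and $\gamma_w\vt=\theta$.
\item For all $\varphi$, and all $b\in C[0,\infty)\cap C^1(0,\infty)$ with $g_b$ bounded and $b(0)=g_b(0+)=0$,
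\begin{equation}\label{ren}
\int_{Q^w_T}\big(b(\rho)D_t\varphi+g_b(\rho)\dv\bu\,\varphi\big)+\int_{\Omega^{w_0}}b(\rho_0)\varphi(0)=0 .
\end{equation}
\item Whenever $\bphi\circ\Phi_w=\psi\bn$,
\begin{multline*}
\cM(\bphi,\psi):=\int_{Q^w_T}\big(\rho\bu\cdot D_t\bphi-\bT:\nabla\bphi\big)+\int_0^T\langle\partial_tw,\partial_t\psi\rangle_*\\
-\int_{\Gamma_T}\big((\Delta w+\theta)\Delta\psi+\alpha_1\nabla\partial_tw\cdot\nabla\psi\big)
+\int_{\Omega^{w_0}}\mom_0\cdot\bphi(0)+\langle v_0,\psi(0)\rangle_*=0 .
\end{multline*}
\item Whenever $\varphi\ge0$ and $\varphi\circ\Phi_w=\psi$,
\begin{multline*}
\cH(\varphi,\psi):=\int_{Q^w_T}\Big(SD_t\varphi+\frac{\bq}{\vt}\cdot\nabla\varphi+\sigma\varphi\Big)
+\int_{\Gamma_T}\big(\theta\partial_t\psi+(\theta+\partial_tw)\Delta\psi\big)\\
+\int_{\Omega^{w_0}}S_0\varphi(0)+\int_\Gamma\theta_0\psi(0)\le0 .
\end{multline*}
\item $\cE(t)+\int_0^t\!\int_\Gamma\big(\alpha_1|\nabla\partial_tw|^2+|\nabla\theta|^2\big)\le\cE_0$ for a.e.\ $t$.
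\end{enumerate}
\end{mydef}

\begin{rem}
After integration by parts on $\Gamma_T$, these conditions imply those of \cite[Definition 2.1]{MMNRT}. We have corrected three misprints of the arXiv version: the sign of the initial term in \eqref{ren}, the upper limit $t$ in item 6, and the order of $\vt$ and $\theta$ in item 2.

Item 6 holds for all $t$ after a modification on a null set of times. At an exceptional $t$, define $\rho,\rho\bu,\partial_tw,\theta$ as weak limits along non-exceptional times $t_i\to t$, and put $\vt(t)=0$. Since $E(\rho,\vt)\ge E(\rho,0+)=c\rho^{5/3}$ by \eqref{asym}, weak lower semicontinuity gives the inequality at $t$.
\end{rem}

\subsection{Three classical tools}\label{tools}
\begin{itemize}
\item[(T1)] \emph{The Newtonian potential} \cite[Lemmas 4.2 and 4.4, Theorem 9.9]{GT}. Let $\cA=\nabla\Delta^{-1}$ on $\R^3$. The operators $\nabla\cA$ and $\cA\dv$ are bounded on $L^q$ for $1<q<\infty$. Suppose that $f$ is supported in $B$, $|f|\le1$, and $[f]\le H$ on a ball of radius $2r$. Then on the concentric ball of radius $r$, with $C=C(r,B)$,
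\[
|\cA f|\le C,\qquad|\nabla\cA f|\le C\log(2+H),\qquad[\nabla\cA f]\le C(1+H).
\]
For the second bound, split the singular integral at distance $r(2+H)^{-2}$. The inner part is bounded by H\"older continuity, and the outer part by the logarithm.

\item[(T2)] \emph{Young measures} \cite{Ball}. Let $Q$ be bounded, and let $U_n$ be bounded in $L^1(Q;\R^3)$ with values in a closed set. A subsequence generates probability measures on that set, indexed by the points of $Q$, with the following properties. Let $\ov G$ be the mean of a continuous function $G$. Then $G(U_n)\rightharpoonup\ov G$ in $L^1$ if $G(U_n)$ is equi-integrable, and $\int\ov G\le\liminf\int G(U_n)$ if $G\ge0$. A component whose law is a.e.\ a Dirac mass converges in measure.

\item[(T3)] \emph{Renormalization} \cite[Section II.1]{DL}. Let $\bu\in L^2H^1(\R^3)$ and $f\in L^1$. Let $z\ge0$ be a bounded, compactly supported solution of $\partial_tz+\dv(z\bu)=f$ with initial value $z_0$. For $b\in C^1[0,\infty)$ with $b(0)=0$, and a.e.\ $t$,
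\[
\int b(z(t))-\int b(z_0)=\int_0^t\!\!\int\big(g_b(z)\dv\bu+b'(z)f\big).
\]
\end{itemize}

\section{Step 1 - The approximate problem}\label{step1}

\subsection{The data and the constraint}
Let $n$ be a large integer. Choose smooth $w_{0,n}\to w_0$ in $H^2(\Gamma)$. On the closure of $\Omega^{w_{0,n}}$ choose a smooth $\rho_{0,n}>0$ and a function $\vt_{0,n}$ with bounded logarithm such that, after extension by zero,
\[
\rho_{0,n}\to\rho_0\ \text{ in }L^{5/3},\qquad (E,S)(\rho_{0,n},\vt_{0,n})\to(E,S)(\rho_0,\vt_0)\ \text{ in }L^1 .
\]
To do so, extend $\vt_0$ by $1$ and truncate it to $[1/k,k]$. Since $E$ and $S$ increase with $\vt$, dominated convergence applies as $k\to\infty$. For fixed $k$, approximate $\rho_0$ and $w_0$ and use Lemma \ref{const}. Then take a diagonal sequence.

Put $\bu_{0,n}=\mom_0/\sqrt{\rho_0\rho_{0,n}}$, with value $0$ where $\rho_0=0$. This does not increase the kinetic energy, and $\rho_{0,n}\bu_{0,n}\to\mom_0$ in $L^1$.

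Next choose $L=L_n\ge n$ so large that
\[
\|w_{0,n}\|_{W^{2,\infty}}\le L,\qquad[\log\rho_{0,n}]\le L,\qquad z_-+1/L\le w_{0,n}\le z_+-1/L .
\]
Define
\begin{equation}\label{KM}
K(t)=L^2e^{L^2t},\qquad M(t)=e^{K(t)/L},\qquad\text{so that}\quad K'=L^2K,\quad M'=LKM,\quad K\le M .
\end{equation}
The constraint is the unit ball of the following norm, defined for $\bphi:\R^3\to\R^3$ and $\psi:\Gamma\to\R$:
\[
\|(\bphi,\psi)\|_t=\frac{\|\bphi\|_{C^1(\R^3)}+\|\psi\|_{W^{2,\infty}(\Gamma)}}{K(t)}+\frac{[\nabla\bphi]}{M(t)} .
\]

The time step $\tau$ is chosen last. We write $O_n(\tau^\beta)$ for a quantity bounded by $C_n\tau^\beta$, where $C_n$ is independent of $\tau$, of the step, and of test functions. Only finitely many such constants occur. We fix $\tau=\tau_n$ so small that the steps below are defined, $\tau K(n)<1/L$, and each of these bounds with $\beta>0$ is at most $1/n$. Constants $c,C$ never depend on $n$.

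\subsection{The sub-problems}
Let $t_j=j\tau$. The state entering step $j$ consists of $w^j\in W^{2,\infty}(\Gamma)$, of $v^j_-,\theta^j_-$ on $\Gamma$, and of $\rho^j,\bu^j_-,\vt^j_-$ on the $C^1$ domain $\Omega^j=\Omega^{w^j}$. For $j=0$ these are $w_{0,n},v_0,\theta_0,\rho_{0,n},\bu_{0,n},\vt_{0,n}$. We stop at the first node $T_n=t_j$ at which $t_j\ge n$ or $w^j$ takes a value outside $[z_-+1/L,z_+-1/L]$. Each step consists of three sub-problems.

\medskip\noindent\textbf{The heat sub-problem.}
Let $\hat\vt^j,\hat\theta^j$ be the truncations of $\vt^j_-,\theta^j_-$ to $[1/L,L]$. Find $\vt^j\in H^1(\Omega^j)$ with values in $[1/L,L]$, and with trace $\theta^j=\gamma_{w^j}\vt^j$, such that for all $\varphi\in H^1(\Omega^j)$
\begin{equation}\label{heat}
\int_{\Omega^j}\big(E(\rho^j,\vt^j)-E(\rho^j,\hat\vt^j)\big)\varphi
+\frac12\int_\Gamma\big((\theta^j)^2-(\hat\theta^j)^2\big)\gamma_{w^j}\varphi
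+\tau\int_{\Omega^j}\kappa(\vt^j)\nabla\vt^j\cdot\nabla\varphi=0 .
\end{equation}

To solve it, take $k=\int_1^{\vt^j}\kappa$ as the unknown, and let $I$ be the interval of values of $k$ corresponding to $[1/L,L]$. At each point, the two brackets in \eqref{heat} are continuous increasing functions of $k\in I$ with a zero in $I$. Extend them to $\R$ with slope one. Then \eqref{heat} is the Euler-Lagrange equation of a convex coercive functional on $H^1(\Omega^j)$. Truncation to $I$ does not increase this functional, so there is a minimizer with values in $I$.

\medskip\noindent\textbf{The momentum sub-problem.}
Among the pairs $(\bu,v)$ with $\bu\circ\Phi_{w^j}=v\bn$ and $\|(\bu,v)\|_{t_j}\le1$, let $(\bu^j,v^j)$ minimize
\begin{multline*}
\frac12\int_{\Omega^j}\rho^j|\bu-\bu^j_-|^2+\frac12\|v-v^j_-\|_*^2
+\tau\int_{\Omega^j}\Big(\frac12\bS(\vt^j,\nabla\bu):\nabla\bu-p(\rho^j,\vt^j)\dv\bu\Big)\\
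+\tau\int_\Gamma\Big(\frac{\alpha_1}2|\nabla v|^2+(\Delta w^j+\theta^j)\Delta v\Big).
\end{multline*}
A minimizer exists by the Arzel\`a-Ascoli theorem and weak-$*$ compactness of $\Delta v$. A superscript $j$ on $\bS,\bT,E,S,\bq,\sigma$ will mean evaluation at $(\rho^j,\bu^j,\vt^j)$. The derivative of the functional at the minimizer is
\begin{multline*}
R_j(\bphi,\psi)=\int_{\Omega^j}\big(\rho^j(\bu^j-\bu^j_-)\cdot\bphi+\tau\bT^j:\nabla\bphi\big)+\langle v^j-v^j_-,\psi\rangle_*\\
+\tau\int_\Gamma\big(\alpha_1\nabla v^j\cdot\nabla\psi+(\Delta w^j+\theta^j)\Delta\psi\big).
\end{multline*}
Put $r_j=-R_j(\bu^j,v^j)$. By minimality, $R_j\ge-r_j$ on the constraint set. This set is symmetric, so $r_j\ge0$ and
\begin{equation}\label{res}
|R_j(\bphi,\psi)|\le r_j\|(\bphi,\psi)\|_{t_j}\qquad\text{whenever }\bphi\circ\Phi_{w^j}=\psi\bn .
\end{equation}

\medskip\noindent\textbf{The transport sub-problem.}
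For $t\in[t_j,t_{j+1}]$ let
\[
X_t=\mathrm{id}+(t-t_j)\bu^j,\qquad J_t=\det\nabla X_t,\qquad w_n(t)=w^j+(t-t_j)v^j .
\]
The map $X_t$ is a diffeomorphism of $\R^3$ with $X_t\circ\Phi_{w^j}=\Phi_{w_n(t)}$. It therefore maps $\Omega^j$ onto $\Omega_n(t):=\Omega^{w_n(t)}$. Write $X,J$ for the values at $t=t_{j+1}$, and set
\begin{gather*}
w^{j+1}=w_n(t_{j+1}),\qquad v^{j+1}_-=v^j,\qquad\theta^{j+1}_-=(1-\tau\Delta)^{-1}(\theta^j+\tau\Delta v^j),\\
\rho^{j+1}\circ X=\rho^j/J,\qquad\bu^{j+1}_-\circ X=\bu^j,\qquad\vt^{j+1}_-\circ X=\tilde\vt .
\end{gather*}
Here $\tilde\vt$ is defined pointwise by the balance of internal energy
\begin{equation}\label{first}
\rho^je(\rho^j/J,\tilde\vt)=E^j+\tau\bT^j:\nabla\bu^j .
\end{equation}

We have $J=1+\tau\dv\bu^j+O_n(\tau^2)$, and there are $O_n(\tau^{-1})$ steps, so $\log\rho^j=O_n(1)$. Thus $(\rho^j,\vt^j)$ stays in a compact subset of $(0,\infty)^2$ that is independent of $\tau$. Since $\partial_\vt e>0$, equation \eqref{first} has a unique solution $\tilde\vt=\vt^j+O_n(\tau)$ when $\tau$ is small. Integrate Gibbs' relation along the segment from $(\rho^j,\vt^j)$ to $(\rho^j/J,\tilde\vt)$. The pressure terms cancel to first order, and we get
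\begin{equation}\label{second}
\rho^js(\rho^j/J,\tilde\vt)=S^j+\tau\frac{\bS^j:\nabla\bu^j}{\vt^j}+O_n(\tau^2).
\end{equation}

\subsection{The discrete energy and entropy inequalities}
We first consider the truncation. The shell has energy density $\theta^2/2$ and entropy density $\theta$. So in both media the differential of the energy is the temperature times the differential of the entropy. Let $\delta E,\delta S$ be the pointwise changes caused by truncation, and put $\lambda=\delta S-\delta E$.

Where the temperature is raised, $\delta S\ge0$ and $\delta E\le\delta S/L$. Where it is lowered, $\delta S\le0$ and $\delta E\le L\,\delta S$. In both cases, as $L\ge2$,
\begin{equation}\label{clip}
\lambda\ge0,\qquad|\delta S|\le2\lambda,\qquad\delta E\le2\lambda/L,\qquad\delta S\ge-2\lambda/L .
\end{equation}
Let $\lambda_j$ be the sum of the integrals of $\lambda$ over $\Omega^j$ and $\Gamma$.

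Denote by $\cE^j$ the energy of the state entering step $j$. Given $0\le\varphi\in C^1([0,T_n]\times\ov B)$ and a smooth $\psi$, write $\varphi^j=\varphi(t_j)$, $\psi^j=\psi(t_j)$ and
\[
\Sigma^j(\varphi,\psi)=\int_{\Omega^j}S(\rho^j,\vt^j_-)\varphi^j+\int_\Gamma\theta^j_-\psi^j .
\]

\begin{lem}
We have
\begin{equation}\label{den}
\cE^{j+1}+r_j+\tau\int_\Gamma\big(\alpha_1|\nabla v^j|^2+|\nabla\theta^{j+1}_-|^2\big)\le\cE^j+2\lambda_j/L+O_n(\tau^2).
\end{equation}
If $\varphi^j\circ\Phi_{w^j}=\psi^j$, then
\begin{align}
\Sigma^{j+1}-\Sigma^j\ge{}&\int_{\Omega^j}\Big(S^j(\varphi^{j+1}\circ X-\varphi^j)+\tau\frac{\bq^j}{\vt^j}\cdot\nabla\varphi^j+\tau\sigma^j\varphi^j\Big)
-\big(2\lambda_j/L+O_n(\tau^2)\big)\|\varphi\|_{C^1}\notag\\
&+\int_\Gamma\Big(\theta^{j+1}_-(\psi^{j+1}-\psi^j)+\tau(\theta^{j+1}_-+v^j)\Delta\psi^j+\frac{(\theta^j-\hat\theta^j)^2}{2L}\psi^j\Big).\label{dent}
\end{align}
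Moreover,
\begin{equation}\label{apriori}
\sup_j\Big(\cE^j+\int_{\Omega^j}|S(\rho^j,\vt^j_-)|\Big)
+\sum_j\Big(\lambda_j+r_j+\tau\int_{\Omega^j}\sigma^j+\frac1L\int_\Gamma(\theta^j-\hat\theta^j)^2\Big)\le C .
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{heat} with $\varphi=1$ shows that heat conduction conserves the energy. By the definition of $r_j$ and the inequality $(x-y)\cdot x\ge\frac12(|x|^2-|y|^2)$, the momentum sub-problem changes the kinetic energy by at most
\[
-r_j-\tau\int_{\Omega^j}\bT^j:\nabla\bu^j-\tau\int_\Gamma\big(\alpha_1|\nabla v^j|^2+(\Delta w^j+\theta^j)\Delta v^j\big).
\]
Transport preserves the kinetic energy. By \eqref{first}, it adds $\tau\int\bT^j:\nabla\bu^j$ to the internal energy. On the shell, the bound $|\Delta v^j|\le CK(n)$ gives
\[
\int_\Gamma\Big(\frac{|\Delta w^{j+1}|^2+|\theta^{j+1}_-|^2}2+\tau|\nabla\theta^{j+1}_-|^2\Big)
\le\int_\Gamma\Big(\frac{|\Delta w^j|^2+|\theta^j|^2}2+\tau(\Delta w^j+\theta^j)\Delta v^j\Big)+O_n(\tau^2).
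\]
Adding these contributions and using \eqref{clip}, we obtain \eqref{den}.

Next, test \eqref{heat} with $\varphi^j/\vt^j$. Since $\partial_\vt E=\vt\partial_\vt S>0$,
\[
\frac{E(\rho,\vt)-E(\rho,\hat\vt)}{\vt}\le S(\rho,\vt)-S(\rho,\hat\vt),
\qquad\text{while}\qquad
\frac{\theta^2-\hat\theta^2}{2\theta}=\theta-\hat\theta-\frac{(\theta-\hat\theta)^2}{2\theta}.
\]
Combining the result with \eqref{clip}, \eqref{second} and $\theta^{j+1}_--\theta^j=\tau\Delta(\theta^{j+1}_-+v^j)$ gives \eqref{dent}.

Finally, take $\varphi=\psi=1$. Truncation decreases energy minus entropy by exactly $\lambda_j$. The computations above therefore show that in each step $\cE^j-\Sigma^j(1,1)$ decreases by at least half the $j$th summand in \eqref{apriori}, up to $O_n(\tau^2)$. These errors sum to $O_n(\tau)$. Now \eqref{apriori} follows from $\theta\le\theta^2/4+1$ and from $S\le E/2+C$, which holds by Lemma \ref{const}.
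\end{proof}

\subsection{The approximate solutions and their interval of existence}
For $t\in[t_j,t_{j+1})$ define, on $\Omega_n(t)$ and on $\Gamma$,
\[
(\rho_n,\bu_n,\vt_n)(t)\circ X_t=(\rho^j/J_t,\bu^j,\vt^j),\qquad\theta_n(t)=\theta^{j+1}_- .
\]
A subscript $n$ on any other quantity means evaluation at these functions, at $w_n$, and at the approximate data. Since $\nabla X_t=\bI+O_n(\tau)$,
\begin{equation}\label{pull}
J_t\,f_n(t)\circ X_t=f^j+O_n(\tau)(1+|f^j|)\qquad\text{for }f=E,\ S,\ S\bu,\ \bT,\ \bq/\vt,\ \sigma .
\end{equation}
In particular $\cE_n(t)=\cE^{j+1}+O_n(\tau)$. Hence \eqref{den} and \eqref{apriori} give, uniformly for $t<T_n$,
\begin{equation}\label{en}
\cE_n(t)+\int_0^t\!\!\int_\Gamma\big(\alpha_1|\nabla\partial_tw_n|^2+|\nabla\theta_n|^2\big)\le\cE_0+o(1),
\qquad\int_0^t\!\!\int_{\Omega_n}\sigma_n\le C .
\end{equation}
Put $\theta_n=\theta_0$ for $t<0$. By \eqref{clip}, \eqref{apriori} and the Cauchy-Schwarz inequality,
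\begin{equation}\label{shift}
\int_0^{T_n}\!\!\int_\Gamma|\gamma_{w_n}\vt_n(t)-\theta_n(t-\tau)|
\le\tau\sum_j\Big(2\lambda_j+\int_\Gamma|\theta^j-\hat\theta^j|\Big)=O_n(\tau^{1/2}).
\end{equation}

Extend $w_n$ by $w_n(T_n)$ for $t>T_n$. The sequence is bounded in $L^\infty H^2\cap W^{1,\infty}L^2$, so a subsequence converges locally uniformly on $[0,\infty)\times\Gamma$ to some $w$ with $w(0)=w_0$. Let $T^*\in(0,\infty]$ be the first time at which $w$ attains $z_-$ or $z_+$. This already gives the last assertion of Theorem \ref{main}.

From now on fix $T<T^*$ and write $Q=Q^w_T$. Constants may depend on $T$. For large $n$, the values of $w_n$ on $[0,T]$ lie in a fixed compact subinterval of $(z_-,z_+)$, and therefore $T_n>T$. Choose $\omega\in C_c^\infty(z_-,z_+)$ with $\omega\ge0$ and $\omega=1$ near this subinterval. For $\psi$ defined on $\Gamma$, put
\[
\psi^\sharp=\omega(d)\,\psi\circ\pi .
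\]
Since $\bu_n\circ\Phi_{w_n}=\partial_tw_n\bn$, we may extend $\bu_n$ continuously outside $\Omega_n(t)$ by $(\partial_tw_n\bn)^\sharp$. All other fluid quantities are extended by zero.

\subsection{The uniform bounds}
\begin{lem}\label{bounds}
The following sequences are bounded:
\begin{gather*}
\rho_n\text{ in }L^\infty L^{5/3},\quad\bu_n\text{ in }L^2H^1_0(B),\quad\vt_n\text{ in }L^\infty L^4\cap L^5L^5,\quad
\vt_n,\log\vt_n\text{ in }L^2H^1(\Omega_n(t)),\\
\rho_n\bu_n\text{ in }L^\infty L^{5/4},\quad\rho_n\bu_n\otimes\bu_n\text{ in }L^2L^{30/29},\quad
\bS_n\text{ in }L^2L^{4/3},\quad S_n\text{ in }L^2L^{5/4}.
\end{gather*}
Also, $S_n\bu_n$ and $\bq_n/\vt_n$ are bounded in $L^rL^r$ for some $r>1$.
\end{lem}

\begin{proof}
The bounds that are uniform in time follow from the energy and Lemma \ref{const}. By \eqref{coef},
\[
\sigma_n\ge c\big(|\nabla\bu_n+\nabla\bu_n^\top|^2+|\nabla\log\vt_n|^2+|\nabla\vt_n|^2+|\nabla\vt_n^{3/2}|^2\big)\quad\text{in }\Omega_n(t).
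\]
As $\alpha_1+\alpha_2>0$, the sequence $\partial_tw_n$ is bounded in $L^2H^1(\Gamma)$. So the symmetric gradient of the extended $\bu_n$ is bounded in $L^2L^2(B)$, and Korn's inequality in $H^1_0(B)$ bounds $\bu_n$. Lemma \ref{geo} bounds $\vt_n^{3/2}$ in $L^2L^4$, and $\int\vt_n^5\le\|\vt_n^{3/2}\|_{L^4}^2\|\vt_n\|_{L^4}^2$.

To bound $\log\vt_n$, we show that the temperature cannot be small everywhere. Let $s_\infty$ be as in Lemma \ref{const}. Since $\int S_0>s_\infty\int\rho_0$ and $\theta_0\ge0$, there are $s_*>s_\infty$ and $\delta>0$ with $\int(S_0-s_*\rho_0)+\int_\Gamma\theta_0=3\delta$. Mass is conserved, and by \eqref{dent} the total entropy decreases by at most $o(1)$. Hence, for large $n$ and all $j$,
\[
\int_{\Omega^j}(S^j-s_*\rho^j)+\int_\Gamma\theta^j\ge2\delta .
\]
As $\ep\downarrow0$, the functions $(S(\rho,\ep)-s_*\rho)^+/(1+\rho^{5/3})$ decrease to $0$. They are continuous on $[0,\infty]$, so the convergence is uniform by Dini's theorem. Thus, for a fixed small $\ep$, the sets $\{\vt^j\le\ep\}$ and $\{\theta^j\le\ep\}$ contribute at most $\delta$ to the left side.

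Now $(S^j-s_*\rho^j)^+$ is bounded in $L^{4/3}$ and $\theta^j$ in $L^2$. So one of the sets $\{\vt^j>\ep\}\subset\Omega^j$ and $\{\theta^j>\ep\}\subset\Gamma$ has measure at least $c$. Restricting \eqref{poin} to this set gives
\[
\langle\log\vt^j\rangle\ge\log\ep-C\|\nabla\log\vt^j\|_{L^2}.
\]
The mean is bounded above because $\log\vt\le\vt$. By \eqref{poin} again, $\log\vt_n$ is bounded in $L^2L^q$ for every $q<6$.

The other bounds follow from H\"older's inequality. For $\bq_n/\vt_n$ use $|\bq|/\vt\le(\kappa\sigma)^{1/2}$. For $S_n$ and $S_n\bu_n$ use \eqref{Sb}: the function $1+\rho_n^{5/4}+\vt_n^3$ is bounded in $L^\infty L^{4/3}(B)$, and in $\rho_n\bu_n\log\vt_n$ we take $q\in(5,6)$.
\end{proof}

\section{Step 2 - The approximate equations}\label{step2}

\subsection{Consistency of the scheme}
The density has no jumps at the nodes, and $\partial_t\big(J_tb(\rho^j/J_t)\big)=g_b(\rho^j/J_t)\,\partial_tJ_t$. Hence, for every $b\in C^1(0,\infty)$,
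\begin{equation}\label{cont}
\partial_tb(\rho_n)+\dv(b(\rho_n)\bu_n)=g_b(\rho_n)\dv\bu_n\qquad\text{in }(0,T)\times\R^3,
\end{equation}
with initial value $b(\rho_{0,n})$. Here $b(\rho_n)$ and $g_b(\rho_n)$ are extended by zero.

Let $\psi\in C_c^\infty([0,T)\times\Gamma)$. Let $\bphi_n$ be bounded in $H^1(0,T;L^2(\R^3))$ and supported in a fixed compact subset of $[0,T)\times\R^3$. We call $(\bphi_n,\psi)$ \emph{admissible} if
\[
\bphi_n\circ\Phi_{w_n}=\psi\bn\ \text{ for large }n,\qquad\text{and}\qquad\sup_t\|(\bphi_n(t),\psi(t))\|_t\to0 .
\]

\begin{prop}\label{cons}
\begin{enumerate}
\item[(i)] If $(\bphi_n,\psi)$ is admissible, then $\cM_n(\bphi_n,\psi)\to0$.
\item[(ii)] If $0\le\varphi\in C^1_c([0,T)\times\ov B)$ and $\varphi\circ\Phi_{w_n}=\psi$ for large $n$, then $\limsup\cH_n(\varphi,\psi)\le0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{res} and \eqref{apriori}, $\sum_jR_j(\bphi_n(t_j),\psi(t_j))\to0$. We compare this sum with $-\cM_n(\bphi_n,\psi)$. The inertial and initial terms agree exactly after summation by parts, because
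\[
\int_{\Omega^{j+1}}\rho^{j+1}\bu^{j+1}_-\cdot\bphi_n(t_{j+1})-\int_{\Omega^j}\rho^j\bu^j\cdot\bphi_n(t_j)
=\int_{t_j}^{t_{j+1}}\!\!\!\int\rho_n\bu_n\cdot(\partial_t+\bu_n\cdot\nabla)\bphi_n .
\]
The other shell terms differ by $o(1)$, by \eqref{shift} and the smoothness of $\psi$.

It remains to compare the stress terms. For large $n$ we have $[\nabla\bphi_n]\le M(n)$. Also $\|\bphi_n(t)-\bphi_n(t_j)\|_{L^2}\le C\tau^{1/2}$ for $t\in[t_j,t_{j+1}]$. The interpolation inequality $\|\nabla f\|_{L^\infty}\le C\|f\|_{L^2}^{1/6}[\nabla f]^{5/6}$ therefore gives
\[
|(\nabla\bphi_n(t))\circ X_t-\nabla\bphi_n(t_j)|\le C\,O_n(\tau^{1/12}).
\]
By \eqref{pull} and $\bT^j=O_n(1)$, the stress terms differ by at most $C\,O_n(\tau^{1/12})\le C/n$.

(ii) Sum \eqref{dent} over $j$ and use \eqref{pull}, together with
\[
\varphi^{j+1}\circ X-\varphi^j=\int_{t_j}^{t_{j+1}}\big((\partial_t+\bu_n\cdot\nabla)\varphi\big)\circ X_t\,dt .
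\]
The errors in the remaining terms tend to zero, since $\varphi,\nabla\varphi,\Delta\psi$ are uniformly continuous and their coefficients are bounded in $L^1$. Finally, $\sum_j\lambda_j/L\to0$.
\end{proof}

\subsection{Construction of admissible test functions}
Let $\cB$ be the set of $b\in C^1[0,\infty)$ such that $b(0)=0$ and $b'$ has compact support. The next lemma is the reason for the choice \eqref{KM}.

\begin{lem}\label{key}
For $t\le T$,
\begin{equation}\label{lag}
\|w_n(t)\|_{W^{2,\infty}}\le\frac{2K(t)}L,\qquad[\log\rho_n(t)]\le\frac{M(t)}L\quad\text{on }\Omega_n(t).
\end{equation}
Consequently, $(\bphi_n,0)$ is admissible for each of the choices
\begin{align}
\bphi_n&=\chi\,\cA b(\rho_n),&&\chi\in C_c^\infty(Q),\quad b\in\cB,\label{testin}\\
\bphi_n&=\ep\,\eta(t)\tanh\Big(\frac{d-w_n\circ\pi}{\ep}\Big)\bn^\sharp,&&\eta\in C_c^\infty[0,T),\quad\ep>0.\label{testbd}
\end{align}
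\end{lem}

\begin{proof}
The constraint gives $\|w_n(t)\|_{W^{2,\infty}}\le L+\int_0^tK\le L+K(t)/L^2\le2K(t)/L$.

Put $H(t)=[\log\rho_n(t)]$, so that $H(0)\le L\le M(0)/L$. Write $K_j=K(t_j)$ and $M_j=M(t_j)$. Suppose that $H(t_j)\le M_j/L$, and let $h=t-t_j\in[0,\tau]$. We have $\log\rho_n(t)=(\log\rho^j-\log J_t)\circ X_t^{-1}$. The constraint gives $\operatorname{Lip}X_t^{-1}\le1+2hK_j$ and $[\log J_t]\le C_0hM_j$, with an absolute constant $C_0$. Since $K_j\ge L^2$ and $L$ is large,
\[
H(t)\le(1+hK_j)\Big(\frac{M_j}L+C_0hM_j\Big)\le\frac{M_j}L\big(1+hK_j+2C_0hL\big)\le\frac{M_j}L(1+hLK_j)\le\frac{M(t)}L .
\]
The last inequality holds because $M$ is convex and $M'=LKM$. This proves \eqref{lag} by induction.

Both test functions vanish on $\partial\Omega_n(t)$ for large $n$. The second is bounded in $H^1L^2$ by \eqref{en}. So is the first, because \eqref{cont} gives
\begin{equation}\label{dtA}
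\partial_t\cA b(\rho_n)=-\cA\dv(b(\rho_n)\bu_n)+\cA\big(g_b(\rho_n)\dv\bu_n\big).
\end{equation}

Consider \eqref{testin}. For large $n$, the support of $\chi(t)$ keeps a fixed distance from $\partial\Omega_n(t)$. The function $b\circ\exp$ is bounded and Lipschitz. Thus (T1) and \eqref{lag} give
\[
\|\bphi_n(t)\|_{C^1}\le C\log M(t)=CK(t)/L,\qquad[\nabla\bphi_n(t)]\le CM(t)/L ,
\]
and so $\|(\bphi_n(t),0)\|_t\le C/L$.

For \eqref{testbd}, with constants depending on $\ep$, \eqref{lag} gives $\|\bphi_n\|_{C^1}\le CK/L$ and $[\nabla\bphi_n]\le C(K/L)^2$. Since $M=e^{K/L}$ and $K/L\ge L$, we get $\|(\bphi_n(t),0)\|_t\le C/L+CL^2e^{-L}$.
\end{proof}

\section{Step 3 - The limit $n\to\infty$}\label{step3}

\subsection{Convergences based on the uniform bounds}
We pass to subsequences without comment. Let $\rho,\bu,\vt,\theta$ be the weak limits of $\rho_n,\bu_n,\vt_n,\theta_n$. Apply (T2) to $(\rho_n,\log\vt_n,\dv\bu_n)$ on $Q$. A bar denotes the mean with respect to the Young measure, and
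\[
\cov(F,G)=\ov{FG}-\ov F\,\ov G .
\]
Under a bar and inside $\cov$, the symbols $\rho,\vt,\dv\bu$ are variables of integration. Recall that $2\cov(F,G)$ is the mean of $(F(U)-F(U'))(G(U)-G(U'))$ over two independent samples $U,U'$.

\begin{lem}\label{prod}
Let $I\times B'\Subset Q$, where $I$ is an open interval and $B'$ a ball. Let $f_n$ be one of $\rho_n$, $\rho_n\bu_n$, $S_n$, or $b(\rho_n)$ with $b\in\cB$, and let $f$ be its weak limit. If $z_n\rightharpoonup z$ in $L^2(I;W^{1,r}(B'))$ for some $r>15/8$, then $f_nz_n\to fz$ in $\mathcal D'(I\times B')$.
\end{lem}

\begin{proof}
The sequence $f_n$ is bounded in $L^2L^{5/4}$, and $L^{5/4}(B')$ embeds compactly into $(W^{1,r}_0(B'))^*$. So it suffices to show that $t\mapsto\int f_n\xi$ is precompact in $L^2(I)$ for each $0\le\xi\in C_c^\infty(B')$. Indeed, $f_n$ then converges strongly in $L^2(I;(W_0^{1,r})^*)$. We use Helly's theorem.

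For $\rho_n$ and $b(\rho_n)$, the variation is bounded by \eqref{cont}. For $\rho_n\bu_n$, the derivative between nodes is $\int\rho_n\bu_n(\bu_n\cdot\nabla\xi)$. By \eqref{res}, the jumps sum to at most $C\sum_j(r_j+\tau\|\bT^j\|_{L^1})\le C$.

For $S_n$, we have $\int S_n(t)\xi=\Sigma^{j+1}(\xi,0)+o(1)$ on $[t_j,t_{j+1})$. The numbers $\Sigma^j(\xi,0)$ are bounded by \eqref{apriori}. By \eqref{dent} and Lemma \ref{bounds}, their negative increments have a bounded sum. Hence their variation is bounded.
\end{proof}

Taking $z_n=\bu_n$, we get $\rho_n\bu_n\rightharpoonup\rho\bu$, and then $\rho_n\bu_n\otimes\bu_n\rightharpoonup\rho\bu\otimes\bu$. Similarly, for $b\in\cB$, equation \eqref{cont} becomes
\begin{equation}\label{barb}
\partial_t\ov{b(\rho)}+\dv\big(\ov{b(\rho)}\,\bu\big)=\ov{g_b(\rho)\dv\bu}\qquad\text{in }(0,T)\times\R^3,
\end{equation}
with initial value $b(\rho_0)$.

\subsection{Weak convergence of the pressure}
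\begin{lem}\label{press}
The sequence $p_n$ is equi-integrable on $(0,T')\times B$ for every $T'<T$. Moreover, $\rho\in L^{31/18}_{loc}(Q)$.
\end{lem}

\begin{proof}
By Proposition \ref{cons} and Lemma \ref{bounds}, every admissible $(\bphi_n,0)$ satisfies
\begin{equation}\label{pest}
\Big|\iint p_n\dv\bphi_n\Big|\le C\big(\|\bphi_n\|_{L^\infty W^{1,30}}+\|\partial_t\bphi_n\|_{L^2L^5}\big)+o(1).
\end{equation}

First take \eqref{testin} with $\chi\ge0$ and a concave $b\in\cB$ such that $b(r)\le r^{1/18}$. Then $0\le g_b\le b$. Uniformly in $b$, the sequences $b(\rho_n)$, $b(\rho_n)\bu_n$ and $g_b(\rho_n)\dv\bu_n$ are bounded in $L^\infty L^{30}$, $L^2L^5$ and $L^2L^{15/8}$, respectively. By (T1), \eqref{dtA} and Sobolev's inequality, both the norms in \eqref{pest} and $\|\cA b(\rho_n)\|_{L^\infty}$ are bounded independently of $b$. Therefore
\[
\limsup_n\iint\chi\,p_n\,b(\rho_n)\le C(\chi).
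\]
Let $b$ increase to $r^{1/18}$. Since $\rho^{5/3}\le C(1+p)$, (T2) and Jensen's inequality give $\chi\rho^{31/18}\in L^1$. We also get $\limsup_n\iint_{\{\rho_n>R\}}\chi p_n\le CR^{-1/18}$. On $\{\rho_n\le R\}$, the pressure is bounded in $L^{5/4}$. Hence $p_n$ is equi-integrable on compact subsets of $Q$.

Next take \eqref{testbd} with $\eta\ge0$, $\eta=1$ on $[0,T']$, and $\ep$ small. Put $\ell_n=\omega(d)\cosh^{-2}((d-w_n\circ\pi)/\ep)$. Along the normal lines $\pi$ is constant and $d$ has derivative $1$, so $\dv\bphi_n=\eta\ell_n+O(\ep)$. Moreover,
\[
|\nabla\bphi_n|\le C\ell_n(1+|\nabla w_n|\circ\pi)+C\ep,\qquad|\partial_t\bphi_n|\le C\ell_n|\partial_tw_n|\circ\pi+C\ep .
\]
Here $\nabla w_n$ is bounded in $L^\infty L^{30}(\Gamma)$ and $\partial_tw_n$ in $L^2L^5(\Gamma)$. Integrating along the normal lines, we see that the norms in \eqref{pest} are at most $C\ep^{1/30}$. Thus
\[
\limsup_n\int_0^{T'}\!\!\int_{\{|d-w_n\circ\pi|<\ep\}}p_n\le C\ep^{1/30}.
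\]
For large $n$, the rest of the fluid region with $t\le T'$ lies in a fixed compact subset of $Q$. This completes the proof.
\end{proof}

\subsection{Pointwise convergence of the temperature}
Let $G$ be bounded and Lipschitz, and let $b\in\cB$. Lemma \ref{prod} with $z_n=G(\vt_n)$ gives
\[
\cov(b(\rho),G(\vt))=0,\qquad\cov(S(\rho,\vt),G(\vt))=0\qquad\text{a.e.\ in }Q .
\]
Applied to countably many $b$ and $G$, the first identity says that $\rho$ and $\vt$ are independent under the Young measure. The second then reads $\cov(F(\vt),G(\vt))=0$, where $F(z)=\ov{S(\rho,z)}$ is strictly increasing. With $G=\arctan$, this forces the law of $\vt$ to be a Dirac mass. Hence
\[
\vt_n\to\vt>0\quad\text{a.e.\ in }Q\text{ and in }L^4(Q).
\]
In particular $\bS_n\rightharpoonup\bS=\bS(\vt,\nabla\bu)$. Proposition \ref{cons} and Lemma \ref{press} now give
\begin{equation}\label{limmom}
\int_Q\big(\rho\bu\cdot D_t\bphi+(\ov p\,\bI-\bS):\nabla\bphi\big)=0\qquad\text{for }\bphi\in C_c^\infty(Q\cap\{t>0\}).
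\end{equation}

\subsection{Pointwise convergence of the density}
We start with the identity for the effective viscous flux. Put $\nu=\frac43\mu+\zeta$.

\begin{lem}\label{flux}
For $b\in\cB$, we have $\cov(p,b(\rho))=\nu(\vt)\cov(\dv\bu,b(\rho))$ a.e.\ in $Q$.
\end{lem}

\begin{proof}
Let $\bA_n=\cA b(\rho_n)$ and $\bA=\cA\ov{b(\rho)}$. By (T1) and \eqref{dtA}, $\bA_n$ is bounded in $L^\infty W^{1,q}(B)\cap H^1L^5(B)$ for all $q<\infty$. So $\bA_n\to\bA$ uniformly on $[0,T]\times B$. With summation over repeated indices, define
\begin{align*}
N_n&=\partial_iu_{n,k}\,\partial_kA_{n,i}-b(\rho_n)\dv\bu_n=\dv\big((\bA_n\cdot\nabla)\bu_n-\bA_n\dv\bu_n\big),\\
\bZ_n&=(\partial_t+\bu_n\cdot\nabla)\bA_n=\partial_t\bA_n+\partial_k(u_{n,k}\bA_n)-\bA_n\dv\bu_n .
\end{align*}
Define $N,\bZ$ in the same way from $\bu$, $\bA$ and $\ov{b(\rho)}$. The expressions on the right show that $N_n\to N$ and $\bZ_n\to\bZ$ as distributions.

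Since $\nabla\bA_n$ is symmetric and $\dv\bA_n=b(\rho_n)$, equation \eqref{cont} gives
\[
\dv\bZ_n=N_n+g_b(\rho_n)\dv\bu_n,\qquad
\partial_lZ_{n,i}-\partial_iZ_{n,l}=\partial_lu_{n,k}\,\partial_kA_{n,i}-\partial_iu_{n,k}\,\partial_kA_{n,l}.
\]
These functions and $N_n$ are bounded in $L^2L^r$ for every $r<2$. By (T1), $\bZ_n$ is therefore bounded in $L^2W^{1,r}_{loc}(B)$. Lemma \ref{prod} gives $\rho_n\bu_n\cdot\bZ_n\to\rho\bu\cdot\bZ$ as distributions. Also $\mu(\vt_n)N_n\to\mu(\vt)N$, because $N_n\rightharpoonup N$ in $L^{3/2}$ and $\mu(\vt_n)\to\mu(\vt)$ in $L^3$.

Let $\chi\in C_c^\infty(Q\cap\{t>0\})$. We have $\bS_n:\nabla\bA_n=2\mu(\vt_n)N_n+\nu(\vt_n)b(\rho_n)\dv\bu_n$. Proposition \ref{cons} and Lemma \ref{key} thus give
\begin{multline*}
\iint\chi\big(p_n-\nu(\vt_n)\dv\bu_n\big)b(\rho_n)=\iint\chi\big(2\mu(\vt_n)N_n-\rho_n\bu_n\cdot\bZ_n\big)\\
-\iint\big(\rho_n\bu_n(\partial_t\chi+\bu_n\cdot\nabla\chi)-\bT_n\nabla\chi\big)\cdot\bA_n+o(1).
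\end{multline*}
Each term on the right converges to the same term formed with the limit functions and with $\ov p$. By mollification we may take $\bphi=\chi\bA$ in \eqref{limmom}; the pressure term causes no difficulty, since $\dv(\chi\bA)$ is bounded. This shows that the limit of the right side is $\iint\chi(\ov p-\nu(\vt)\dv\bu)\ov{b(\rho)}$, which is the assertion.
\end{proof}

\begin{lem}
The sequence $\rho_n$ converges to $\rho$ in measure on $Q$.
\end{lem}

\begin{proof}
Choose a concave $h\in\cB$ with $h(r)=r$ on $[0,1]$ and $h$ constant on $[2,\infty)$. For $k>0$ put $h_k(r)=kh(r/k)$. Let $V=\cov(\rho,\rho)\in[0,\infty]$ and $W=\ov{|\dv\bu|^2}\in L^1(Q)$.

\smallskip\emph{The variance $V$ is integrable.}
Let $r>r'$. If $r-r'\ge C(1+\vt)^{3/2}$ with $C$ large, then \eqref{pr} gives $p(r,\vt)-p(r',\vt)\ge\nu(\vt)(r-r')$. Since $p$ increases with the density, in all cases
\[
|h_k(r)-h_k(r')|^2\le C(1+\vt)^3+\nu(\vt)^{-1}\big(p(r,\vt)-p(r',\vt)\big)\big(h_k(r)-h_k(r')\big).
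\]
Average over two independent samples and apply Lemma \ref{flux}. For $V_k=\cov(h_k(\rho),h_k(\rho))$ we obtain $V_k\le C(1+\vt)^3+(V_kW)^{1/2}$. Letting $k\to\infty$ gives $V\le C(1+\vt)^3+W\in L^1(Q)$.

\smallskip\emph{The limit density can be renormalized.}
By \eqref{barb}, (T3) applies to $z_k=\ov{h_k(\rho)}$ with $f_k=\ov{g_{h_k}(\rho)\dv\bu}$. Let $b\in\cB$. We have $0\le g_{h_k}\le h_k1_{(k,\infty)}$ and $\ov{h_k(\rho)^2}\le z_k^2+V$, so
\[
|b'(z_k)f_k|\le|b'(z_k)|\Big(\ov{h_k(\rho)^21_{\{\rho>k\}}}\;W\Big)^{1/2}\le C(b)\big((1+V)W\big)^{1/2}\in L^1(Q).
\]
The middle term tends to $0$ a.e., because $\ov{\rho^2}<\infty$ a.e. Since $z_k\uparrow\rho$, dominated convergence yields, for a.e.\ $t$,
\begin{equation}\label{renlim}
\int b(\rho(t))-\int b(\rho_0)=\int_0^t\!\!\int g_b(\rho)\dv\bu .
\end{equation}

\smallskip\emph{The law of $\rho$ is a Dirac mass.}
For $k\ge2$ put
\[
G_k=h_k-h_{1/k},\qquad b_k(r)=r\int_r^\infty G_k(z)z^{-2}\,dz .
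\]
Then $G_k,b_k\in\cB$, $g_{b_k}=G_k$, $b_k''=-G_k'/r$, and $0\le G_k'\uparrow1$ on $(0,\infty)$. By Lemma \ref{flux} and monotonicity, $\cov(\dv\bu,G_k(\rho))\ge0$. Subtracting the integral of \eqref{barb} from \eqref{renlim}, we find
\[
\int\big(b_k(\rho)-\ov{b_k(\rho)}\big)(t)\le\int_Q\big|G_k(\rho)-\ov{G_k(\rho)}\big|\,|\dv\bu| .
\]
The integrand on the right tends to $0$ a.e.\ and is at most $V^{1/2}|\dv\bu|$. So the right side tends to $0$. The integrand on the left is nonnegative and nondecreasing in $k$, because $b_k$ and $b_{k+1}-b_k$ are concave. It therefore vanishes for every $k$. As $b_k$ is strictly concave on $(2/k,k)$, the law is a Dirac mass wherever $\rho>0$. Where $\rho=0$ this is automatic.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We may now assume that $\rho_n\to\rho$ and $\vt_n\to\vt$ a.e. The sequences $\bu_n$, $\nabla\bu_n$ and $\nabla\log\vt_n$ converge weakly in $L^2(Q)$. By Egorov's theorem and Lemmas \ref{bounds} and \ref{press}, the sequences $p_n,S_n,S_n\bu_n,\bq_n/\vt_n$ converge weakly in $L^1((0,T')\times B)$ to $p,S,S\bu,\bq/\vt$, for each $T'<T$.

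The entropy production is a nonnegative quadratic form in $(\nabla\bu,\nabla\log\vt)$, with coefficients continuous in $\vt>0$. Egorov's theorem and convexity therefore give $\int_Q\sigma\varphi\le\liminf\iint\sigma_n\varphi$ for bounded $\varphi\ge0$. We now check Definition \ref{weak}.

\smallskip\emph{Items 1 and 2.}
Outside $\ov{\Omega^{w(t)}}$ we have $\bu=(\partial_tw\,\bn)^\sharp$. Since $\bu(t)\in H^1(B)$ is continuous along almost every normal line, $\gamma_w\bu=\partial_tw\,\bn$.

By Lemma \ref{geo}, $\vt_n\circ\Psi_{w_n}$ is bounded in $L^2W^{1,3/2}(\Omega_*)$. It converges in $L^1$ to $\vt\circ\Psi_w$, because $\vt_n\to\vt$ in $L^1$ and $\Psi_{w_n}\to\Psi_w$ uniformly, with Jacobians bounded below. So the traces converge weakly, and \eqref{shift} gives $\gamma_w\vt=\theta$.

Both $\vt$ and $\log\vt$ have finite boundary limits along almost every normal line. Hence $\theta>0$ and $\log\theta=\gamma_w\log\vt\in L^2H^\beta$ for $\beta<1/2$. The rest of item 1 follows from \eqref{en} and Lemmas \ref{bounds} and \ref{press}.

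\smallskip\emph{Item 3.}
The functions $b$ in question grow at most linearly, since $(b/r)'=-g_b/r^2$. So \eqref{cont} passes to the limit.

\smallskip\emph{Items 4 and 5.}
Suppose first that $\bphi-(\psi\bn)^\sharp$ and $\varphi-\psi^\sharp$ belong to $C_c^\infty(Q)$. These test functions satisfy the boundary conditions for $w_n$ when $n$ is large, and the constant sequence $(\bphi,\psi)$ is admissible. Proposition \ref{cons} gives $\cM(\bphi,\psi)=0$ and $\cH(\varphi,\psi)\le0$. The same argument applies to $(\varphi+\eta,\psi+\eta)$ with $\eta\in C_c^\infty[0,T)$, provided only that $\varphi+\eta\ge0$.

For a general pair $(\varphi,\psi)$, put $F_\ep(z)=\operatorname{sgn}(z)(|z|-\ep)^+$ and
\[
\varphi_\ep=\psi^\sharp+F_\ep(\varphi-\psi^\sharp).
\]
The second term is Lipschitz with compact support in $Q$. The function $\varphi_\ep$ lies between $\varphi$ and $\psi^\sharp$, so it is nonnegative. Reflect the second term in $t=0$ and mollify it. Then restore nonnegativity by adding a small multiple of a fixed cut-off $\eta$ to both test functions. Removing the mollification gives $\cH(\varphi_\ep,\psi)\le0$.

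As $\ep\to0$, the functions $\varphi_\ep$ and their first derivatives converge boundedly a.e.\ to those of $\varphi$. Thus $\cH(\varphi,\psi)\le0$. The same truncation, applied to each component of $\bphi-(\psi\bn)^\sharp$, gives $\cM(\bphi,\psi)=0$.

\smallskip\emph{Item 6.}
Integrate \eqref{en} against a nonnegative function of $t$. Then use $\rho_n|\bu_n|^2\rightharpoonup\rho|\bu|^2$, Fatou's lemma for $E_n$, and weak lower semicontinuity for the shell terms.

\smallskip
The approximate solutions do not depend on $T$. A diagonal subsequence along $T\uparrow T^*$ therefore gives a single solution on $[0,T^*)$. This proves Theorem \ref{main}.\qed

\appendix
\section{Appendix: the geometry}
\begin{lem}\label{geo}
Let $w$ range over a bounded subset of $H^2(\Gamma)$, with values in a fixed compact subinterval of $(z_-,z_+)$. There is a fixed $C^2$ domain $\Omega_*$, with boundary identified with $\Gamma$, and there are homeomorphisms $\Psi_w:\ov{\Omega_*}\to\ov{\Omega^w}$ extending $\Phi_w$. They depend continuously on $w$ in the uniform norm, their Jacobians lie in $[c,C]$, and
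\[
\|\nabla(f\circ\Psi_w)\|_{L^r(\Omega_*)}\le C(r)\|\nabla f\|_{L^2(\Omega^w)}\qquad\text{for }f\in H^1(\Omega^w),\ 1\le r<2 .
\]
Let $\gamma_wf$ be the trace and $\langle f\rangle$ the mean of $f\circ\Psi_w$. Then $\gamma_wf$ is the boundary limit of $f$ along almost every normal line. For $q<6$ and $\beta<1/2$,
\begin{equation}\label{poin}
\|f-\langle f\rangle\|_{L^q(\Omega^w)}+\|\gamma_wf-\langle f\rangle\|_{H^\beta(\Gamma)}\le C(q,\beta)\|\nabla f\|_{L^2(\Omega^w)} .
\end{equation}
\end{lem}

\begin{proof}
This is the usual pull-back argument; compare \cite[Section 2]{LR}. Choose constants $z_-<z_1<z_2$ below the given subinterval, and put $\Omega_*=\Omega^{z_2}$. Let $\Psi_w$ be the identity on $\Omega^{z_1}$, and let
\[
\Psi_w(\Lambda(y,z))=\Lambda\Big(y,\ z_1+\frac{z-z_1}{z_2-z_1}(w(y)-z_1)\Big)\qquad\text{for }z_1\le z\le z_2 .
\]
This map is affine on each normal line, which gives the bounds on the Jacobian. Its gradient is bounded in every $L^q$ with $q<\infty$, because $\nabla w$ is. The first estimate now follows from the chain rule, H\"older's inequality and the density of $C^\infty(\Omega^w)\cap H^1$ in $H^1(\Omega^w)$. The other claims are the Poincar\'e, Sobolev and trace theorems for $W^{1,r}(\Omega_*)$, with $r$ close to $2$.
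\end{proof}

\section{Appendix: the constitutive relations}
The following facts are essentially those of \cite[Section 3.2]{FN}.

\begin{lem}\label{const}
The functions $p,E,S$ extend continuously to $\rho=0$, and
\begin{gather}
c(\rho^{5/3}+\vt^4)\le E,\qquad p\ge0,\qquad\rho^{5/3}\le C(1+p),\qquad p+E\le C(1+\rho^{5/3}+\vt^4),\label{Eb}\\
S\le C(1+\rho^{5/4}+\vt^3),\qquad|S|\le C\big(1+\rho^{5/4}+\vt^3+\rho|\log\vt|\big),\label{Sb}\\
\partial_\rho p\ge c\rho^{2/3}-C\vt .\label{pr}
\end{gather}
As $\vt\downarrow0$, $s_M(\rho,\vt)$ decreases to a limit $s_\infty\in[-\infty,\infty)$ that is independent of $\rho>0$.
\end{lem}

\begin{proof}
For $Z>\ov Z$ we have $e_M=\frac32\rho^{2/3}P(Z)Z^{-5/3}$. By \eqref{stab}, $P(Z)Z^{-5/3}$ has a finite limit $p_\infty>0$ as $Z\to\infty$. We claim that
\begin{equation}\label{asym}
0\le e_M-\tfrac32p_\infty\rho^{2/3}\le C\vt,\qquad|p_M-p_\infty\rho^{5/3}|\le C\rho\vt .
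\end{equation}
The first bound follows by integrating $\partial_\vt e_M$ from $\vt=0$. For $Z>\ov Z$ it implies the second. For $Z\le\ov Z$ we have $\rho^{5/3}\le C\rho\vt$ and $0\le p_M\le C\rho\vt$. The latter follows from $P(0)=0$ if $Z\le\underline Z$, and from $p_M\le\vt^{5/2}P(2\ov Z)$ otherwise. This proves \eqref{asym}, and \eqref{Eb} follows by Young's inequality.

The radiation terms satisfy Gibbs' relation, so $p_M,e_M,s_M$ do as well. Hence $0<\partial_\vt s_M\le C/\vt$. By \eqref{asym},
\[
s_M(\rho,1)=e_M(\rho,1)-\int_1^\rho p_M(z,1)z^{-2}\,dz+\text{const}=O(1+|\log\rho|).
\]
These two facts give \eqref{Sb}. Together with \eqref{asym}, they also give continuity at $\rho=0$.

For $Z\le\ov Z$, the right side of \eqref{pr} is negative when $C$ is large. For $Z>\ov Z$, \eqref{degen} gives
\[
\tfrac32\rho\,\partial_\rho p_M=\tfrac52p_M-\tfrac23\rho\vt\,\partial_\vt e_M\ge\tfrac52p_\infty\rho^{5/3}-C\rho\vt ,
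\]
which proves \eqref{pr}.

Finally, on a curve $Z=\text{const}>\ov Z$ we have $e_M=k\rho^{2/3}$ and $p_M=\frac23k\rho^{5/3}$ for a constant $k$. By Gibbs' relation, $s_M$ is constant on this curve. So $s_M$ depends only on $Z$ when $Z>\ov Z$, and its limit as $\vt\to0$ does not depend on $\rho$.
\end{proof}

\end{document}
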